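\documentclass[a4paper,11pt]{article}

\usepackage[scale=0.76]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\de}{\operatorname{d}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pasymp}{\overset{\mathbb P}{\asymp}}
\newcommand{\whpasymp}{\overset{\mathrm{whp}}{\asymp}}

\title{Consensus on the hyperbolic graph from return probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fernley and Hirsch on the expected consensus time of the voter model on the giant component of a hyperbolic random graph. It covers all $\alpha\in(1/2,1)$ and all update rates $\de(v)^\varphi$ with $\varphi\geq0$. One second moment calculation reduces the upper bounds in all three regimes to return probabilities of a single walker. We control these by applying the Cauchy--Schwarz inequality along a sequence of nested arcs. At a vertex of high degree they decay at least as fast as $t^{-1/(2\alpha)}$ until they reach the stationary order, and this function is square integrable at infinity because $\alpha<1$.
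\end{abstract}

\section{Introduction and results}

In the voter model of \cite{CS73,HL75}, the vertices of a graph repeatedly overwrite their opinions with those of random neighbours. If the graph is finite and connected, only one opinion survives. Fernley and Hirsch \cite{FH26} recently determined how long this takes on the hyperbolic random graph of \cite{KPKVB10}, a scale-free network with an underlying geometry. The purpose of this article is to prove their theorem by a more elementary route.

\begin{definition}[Hyperbolic random graph]
Let $\alpha\in(1/2,1)$, $\nu>0$ and $R:=2\log(n/\nu)$. The vertices of $G_{\alpha,\nu}(n)$ are a ${\rm Pois}(n)$ number of independent points $v=(r_v,\theta_v)$ of the hyperbolic plane, written in polar coordinates. The angle is uniform on $(-\pi,\pi]$, and the radius is independent of it with density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R)$. Edges join the pairs at hyperbolic distance less than $R$. We write $\cG$ for the largest component, $V$ for its vertex set and $\de(v)$ for the degree of $v$.
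\end{definition}

\begin{definition}[Degree-dependent voter model]
Let $\varphi\geq0$. Each $x\in V$ holds an opinion in $\{0,1\}$, and copies each neighbour $y$ at rate $Q_{xy}:=\de(x)^{\varphi-1}$. Its total rate is $q(x):=-Q_{xx}=\de(x)^\varphi$. Under $\mu_u$ the initial opinions are independent ${\rm Ber}(u)$ variables, and $T_{\rm cons}$ is the first time at which all opinions agree.
\end{definition}

These rates come from \cite{FO23}. The Markov chain with generator $Q$ is reversible with respect to
\[
\pi(x)=\frac{\de(x)^{1-\varphi}}{M_{1-\varphi}},\qquad\text{where}\quad M_p:=\sum_{v\in V}\de(v)^p .
\]
The two kinds of order in the main theorem are defined in Section~\ref{sec:notation}.

\begin{theorem}[Fernley and Hirsch \cite{FH26}]\label{thm:main}
Fix $\alpha\in(1/2,1)$, $\nu>0$, $\varphi\geq0$ and $u\in(0,1)$, and put
\[
t_n:=\begin{cases}
n^{2-1/\alpha+\varphi/(2\alpha)},&0\leq\varphi<2-2\alpha,\\
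n/\log n,&\varphi=2-2\alpha,\\
n,&\varphi>2-2\alpha.
\end{cases}
\]
Then $\e_{\mu_u}(T_{\rm cons}\mid\cG)\pasymp t_n$ in the first case, and $\e_{\mu_u}(T_{\rm cons}\mid\cG)\whpasymp t_n$ in the other two.
\end{theorem}

In each case $t_n$ is the order of $(\sum q\pi^2)^{-1}$, in agreement with the mean-field prediction of \cite{SAR08}. The lower bound is standard, and the work lies in the upper bound.

For $\varphi\leq2-2\alpha$, the proof in \cite{FH26} follows a heuristic of \cite{Dur10} and shows that two walkers which have just separated can mix before they meet again. This needs a flow on the product graph from the diagonal to an auxiliary target, and further estimates to show that the target is not reached too soon. At $\varphi=2-2\alpha$ polynomially many such flows are superposed. For $\varphi>2-2\alpha$ that proof instead combines the target time theorem of \cite{KSS24} with a meeting time bound of \cite{Ald91}. In all cases it passes from two walkers to many by the comparison theorem of \cite{KMS23}, as extended in \cite{KPT26}.

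We use none of these steps. Proposition~\ref{prop:collision} bounds the consensus time directly, by counting collisions on a set of vertices which we are free to choose. By Lemma~\ref{lem:return}, it is then enough to bound the value of a function at such a vertex by its norm and its Dirichlet energy. Theorem~\ref{thm:anchors} provides these bounds for all three regimes from a single inequality, \eqref{eq:chain}. Beyond textbook facts, we quote only the location and the spectral gap of the giant component (Theorem~\ref{thm:gap}), which are also inputs to \cite{FH26}.

Several ideas are borrowed. Collision counting and the division of walkers into two groups appear in \cite{KMS23}, and the latter has a precursor in \cite{Oli12}. Proposition~\ref{prop:collision} has the form of \cite[Theorem~1.1]{KMS23}, with a heat kernel integral in place of the meeting time. Deducing heat kernel decay from a functional inequality goes back to Nash \cite{Nas58}. Dyadic tilings of this graph are used in \cite{FM18,MS19}, and in \cite{KSS24} to bound resistances. Finally, \eqref{eq:nash} is a counterpart for functions of the one-walker flows in \cite[Lemmas~2.4 and~2.5]{FH26}. It has the same scales, and our weighting of collision sites at $\varphi=2-2\alpha$ mirrors the weighting of flow sources there.

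\subsection{Asymptotic notation}\label{sec:notation}

We always take $n$ large. The constants $c,C\in(0,\infty)$ may change between occurrences and depend only on $\alpha,\nu,\varphi,u$. An event holds with high probability if its probability tends to one. We write $X_n\whpasymp t_n$ if $ct_n\leq X_n\leq Ct_n$ with high probability. We write $X_n\pasymp t_n$ if, for each $\varepsilon>0$, there are $c_\varepsilon,C_\varepsilon\in(0,\infty)$ with $\p(c_\varepsilon t_n\leq X_n\leq C_\varepsilon t_n)\geq1-\varepsilon$ for all large $n$.

\subsection{The voter model}

In this subsection $Q$ is any irreducible generator on $N\geq2$ states which is reversible with respect to a probability measure $\pi$. A \emph{walker} is a Markov chain with generator $Q$. Let $T_{\rm meet}$ be the meeting time of two independent walkers. Start one particle at every state, let the particles move as walkers and merge on meeting, and let $T_{\rm coal}$ be the time until one remains. Voter model duality \cite[Chapter~V]{Lig85} gives
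\begin{equation}\label{eq:duality}
2u(1-u)\,\p_{\pi\otimes\pi}(T_{\rm meet}>t)\leq\p_{\mu_u}(T_{\rm cons}>t)\leq\p(T_{\rm coal}>t).
\end{equation}

Let $0=\lambda_1<\lambda_2\leq\dots\leq\lambda_N$ be the eigenvalues of $-Q$, with eigenfunctions $\psi_i$ orthonormal in $\ell^2(\pi)$. The heat kernel is
\begin{equation}\label{eq:spectral}
K_t(x,y):=\frac{e^{tQ}(x,y)}{\pi(y)}=\sum_ie^{-\lambda_it}\psi_i(x)\psi_i(y).
\end{equation}
For a probability measure $\sigma$ on the states, put
\[
h_\sigma(t):=\sum_{x,y}\sigma(x)\sigma(y)K_t(x,y)^2 .
\]

\begin{proposition}[Collision bound]\label{prop:collision}
Suppose that $K_\tau(x,y)\geq1-1/N$ for all $x,y$. For any probability measure $\sigma$, with $H:=\int_0^\tau h_\sigma(t)\,dt$,
\[
\e T_{\rm coal}\leq96\bigl(H+\sqrt{\tau H}\log N\bigr).
\]
\end{proposition}

\begin{proof}
First let $X,Y^1,\dots,Y^m$ be independent stationary walkers, and consider the weighted collision time
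\[
Z:=\sum_{i=1}^m\int_0^\tau g(X_t,Y^i_t)\,dt,\qquad g(x,y):=\one_{\{x=y\}}\frac{\sigma(x)}{\pi(x)^2}.
\]
Then $\e Z=m\tau$, and the Markov property gives
\[
\e\bigl[g(X_s,Y^i_s)\,g(X_{s+t},Y^j_{s+t})\bigr]=
\begin{cases}
h_\sigma(t),&i=j,\\
\sum_{x,y}\sigma(x)\sigma(y)K_t(x,y),&i\neq j.
\end{cases}
\]
By Cauchy--Schwarz the second expression is at most $h_\sigma(t)^{1/2}$, whose integral over $[0,\tau]$ is at most $\sqrt{\tau H}$. Hence $\e Z^2\leq2\tau(mH+m^2\sqrt{\tau H})$, and
\begin{equation}\label{eq:second}
\p(X\text{ meets some }Y^i\text{ by time }\tau)\geq\frac{(\e Z)^2}{\e Z^2}\geq\frac{\tau}{2(H/m+\sqrt{\tau H})}.
\end{equation}

Now take $k\geq2$ particles at arbitrary distinct states, and start an independent walker from each of these states. Colour $m=\lceil k/2\rceil$ of the walkers red and the rest blue. Each particle follows a walker, initially its own. Particles which meet merge and keep one of their walkers. In addition, a particle following a blue walker switches to a red one as soon as a red one is at its state. Distinct particles always follow distinct walkers, and the choices depend only on the past, so the particles have the law of the coalescing system.

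A blue walker which has met a red one is never followed again. The number of particles therefore falls by at least the number of such blue walkers. At time $\tau$ the joint law of the walkers is at least $(1-1/N)^N\pi^{\otimes k}\geq\frac14\pi^{\otimes k}$. Apply \eqref{eq:second} on $[\tau,2\tau]$ to each of the at least $k/3$ blue walkers. The number $k'$ of particles at time $2\tau$ then satisfies
\[
\e(k-k')\geq\frac k3\cdot\frac14\cdot\frac{\tau}{4(H/k+\sqrt{\tau H})}=\frac{\tau}{48a_k},
\qquad a_k:=\frac H{k^2}+\frac{\sqrt{\tau H}}k .
\]

Put $\Phi(k):=\sum_{j=2}^ka_j$. Since $a_j$ is decreasing, $\Phi(k)-\Phi(k')\geq a_k(k-k')$. So $\Phi$ falls by at least $\tau/48$ in conditional expectation during each period of length $2\tau$ which begins with two or more particles. The expected number of these periods is thus at most $48\Phi(N)/\tau$, and $\Phi(N)\leq H+\sqrt{\tau H}\log N$.
\end{proof}

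The next lemma reduces $h_\sigma$ to return probabilities, and these in turn to an inequality for functions.

\begin{lemma}[Return probabilities]\label{lem:return}
For every $\sigma$ and $t>0$,
\begin{align}
h_\sigma(t)&\leq\sum_x\frac{\sigma(x)^2}{\pi(x)}K_t(x,x),\label{eq:short}\\
h_\sigma(t)&\leq\Bigl(\sum_x\sigma(x)K_t(x,x)\Bigr)^2.\label{eq:long}
\end{align}
Moreover, if $x$, $t$ and $a$ are such that $f(x)^2\leq a\langle f,(1-tQ)f\rangle_\pi$ for all functions $f$, then
\begin{equation}\label{eq:resolvent}
K_t(x,x)\leq\frac1t\int_0^tK_s(x,x)\,ds\leq2a .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:spectral}, $K_t(x,x)$ is nonincreasing in $t$ and $K_t(x,y)^2\leq K_t(x,x)K_t(y,y)$. The latter gives \eqref{eq:long}. For \eqref{eq:short}, combine
\[
2\sigma(x)\sigma(y)\leq\sigma(x)^2\frac{\pi(y)}{\pi(x)}+\sigma(y)^2\frac{\pi(x)}{\pi(y)}
\]
with $\sum_y\pi(y)K_t(x,y)^2=K_{2t}(x,x)\leq K_t(x,x)$.

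For \eqref{eq:resolvent}, take $f=\sum_i\psi_i(x)\psi_i/(1+t\lambda_i)$. Both $f(x)$ and $\langle f,(1-tQ)f\rangle_\pi$ equal $\sum_i\psi_i(x)^2/(1+t\lambda_i)$, so this sum is at most $a$. Now use $t^{-1}\int_0^te^{-\lambda s}\,ds\leq2/(1+t\lambda)$ in \eqref{eq:spectral}.
\end{proof}

\subsection{The hyperbolic graph}

Give the vertex $v$ the \emph{weight} $w_v:=e^{(R-r_v)/2}\in[1,n/\nu]$, and the \emph{position} $e^{R/2}\theta_v$ on a circle of length $L:=2\pi n/\nu$. We write $|v-v'|$ for the distance between positions along this circle. Integrating the radial density, a weight has tail
\begin{equation}\label{eq:tail}
F(z):=\p(w\geq z)=z^{-2\alpha}\left(\frac{1-(\nu z/n)^{2\alpha}}{1-(\nu/n)^{2\alpha}}\right)^2,\qquad1\leq z\leq n/\nu .
\end{equation}
Thus $F(z)\leq z^{-2\alpha}$, and $F(z)\sim z^{-2\alpha}$ uniformly for $1\leq z\leq n^{1/(2\alpha)}$.

For distinct vertices we have
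\begin{align}
|v-v'|\leq w_vw_{v'}\ \text{ and }\ w_v,w_{v'}\geq2\quad&\Longrightarrow\quad v\sim v',\label{eq:sufficient}\\
v\sim v'\quad&\Longrightarrow\quad|v-v'|\leq5w_vw_{v'}.\label{eq:necessary}
\end{align}
Indeed, if $\theta\in[0,\pi]$ is the angle between them, the hyperbolic cosine of their distance is
\[
\cos^2(\theta/2)\cosh(r_v-r_{v'})+\sin^2(\theta/2)\cosh(r_v+r_{v'}).
\]
The first term is at most $e^R/4$ when both weights are at least $2$. With $\rho:=|v-v'|/(w_vw_{v'})$, the second lies between $\rho^2e^R/(2\pi^2)$ and $\rho^2e^R/4$. Both implications now follow from $e^R/2<\cosh R<e^R$.

\begin{definition}[Hubs]
A \emph{hub} is a vertex $s$ with $w_s^2\geq2L$. The set of hubs is denoted by $S$.
\end{definition}

For $f:V\to\mathbb R$, let $\cE(f)$ be the sum of $(f(x)-f(y))^2$ over the edges $xy$ of $\cG$. The degree-dependent walker then has
\begin{equation}\label{eq:form}
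\langle f,(1-tQ)f\rangle_\pi=\frac1{M_{1-\varphi}}\Bigl(\sum_{v\in V}\de(v)^{1-\varphi}f(v)^2+t\,\cE(f)\Bigr).
\end{equation}

\begin{theorem}[Spectral gap, Kiwi and Mitsche]\label{thm:gap}
With high probability, $\cG$ contains every vertex with $r_v\leq R/2$, and all $f:V\to\mathbb R$ satisfy
\[
\min_{b\in\mathbb R}\sum_{v\in V}\de(v)(f(v)-b)^2\leq n^{2\alpha-1}(\log n)^C\,\cE(f).
\]
\end{theorem}

This is the variational form of \cite[Theorem~1]{KM18}, with the polylogarithmic diameter bound of \cite{KM15} inserted. That theorem concerns the component of the vertices with $r_v\leq R/2$, which is the giant by \cite{BFM15,KM15}; see \cite[Section~1]{KM18}. Every hub has radius at most $R/2$, so $S\subseteq V$ on this event.

\section{Proof of the main theorem}

The geometric content of the proof is the following statement, which does not involve $\varphi$.

\begin{theorem}[Anchors]\label{thm:anchors}
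With high probability there is a set $A\subseteq V$ with $|A|\geq cn$ such that, for every $f:V\to\mathbb R$,
\begin{equation}\label{eq:resistance}
(f(y)-f(y')
)^2\leq C\cE(f)\qquad\text{for all }y,y'\in A,
\end{equation}
and, for every hub $s$ and every $t\geq1$,
\begin{equation}\label{eq:nash}
f(s)^2\leq C\Bigl(\frac1n+\frac1{w_st^{1/(2\alpha)}}\Bigr)\Bigl(\sum_{y\in A}f(y)^2+t\,\cE(f)\Bigr).
\end{equation}
On the same event, every hub has $\de(s)\geq cw_s$.
\end{theorem}

We prove this in Sections~\ref{sec:arcs} and~\ref{sec:chain}, after deducing Theorem~\ref{thm:main} from it. We also need the elementary moment bounds of the appendix. By Proposition~\ref{prop:moments}, $M_1\leq Cn$ with high probability, and
\begin{equation}\label{eq:moment}
M_{2-\varphi}\leq Cn^2/t_n .
\end{equation}
Here \eqref{eq:moment} holds with high probability if $\varphi\geq2-2\alpha$. Otherwise it holds with probability at least $1-\varepsilon$, with $C_\varepsilon$ in place of $C$.

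Fix a graph for which $M_1\leq Cn$ and the conclusions of Theorems~\ref{thm:gap} and~\ref{thm:anchors} hold. Let $A'$ consist of the vertices of $A$ with degree at most $2M_1/|A|\leq C$, so that $|A'|\geq|A|/2$. Then
\begin{equation}\label{eq:mass}
cn\leq M_{1-\varphi}\leq M_1\leq Cn,\qquad\pi(y)\geq c/n\quad\text{for }y\in A'.
\end{equation}

\begin{proof}[Lower bound in Theorem~\ref{thm:main}]
This is the usual first moment argument; compare \cite[Section~3]{CCC16} and \cite{FH26}. Two walkers which meet by time $t$ are either together at time $t$ or have jumped apart during $[0,t]$. By stationarity, $q\geq1$, \eqref{eq:moment} and \eqref{eq:mass},
\[
\p_{\pi\otimes\pi}(T_{\rm meet}\leq t)\leq\sum_v\pi(v)^2+2t\sum_vq(v)\pi(v)^2
\leq(1+2t)\frac{M_{2-\varphi}}{M_{1-\varphi}^2}\leq\frac{C(1+2t)}{t_n},
\]
where $C$ is replaced by $C_\varepsilon$ in the first regime. As $t_n\to\infty$, this is at most $1/2$ when $t$ is a small multiple of $t_n$. The first inequality in \eqref{eq:duality} completes the proof.
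\end{proof}

For the upper bounds, fix $\kappa$ with $2\alpha-1<\kappa<(2\alpha-1)/\alpha$ and put $\tau:=n^\kappa$. Since $\de(v)^{1-\varphi}\leq\de(v)$, Theorem~\ref{thm:gap} gives $\lambda_2\geq n^{1-2\alpha}(\log n)^{-C}$. Also $N=|V|\leq Cn$, so $\min\pi\geq n^{-C}$. Hence \eqref{eq:spectral} gives
\[
|K_\tau(x,y)-1|\leq e^{-\lambda_2\tau}/\min\pi\leq1/N,
\]
and Proposition~\ref{prop:collision} applies. Since $t_n\geq n^{2-1/\alpha}$, we have $\tau\log^2N=o(t_n)$. By \eqref{eq:duality}, it therefore suffices to find a probability measure $\sigma$ with
\begin{equation}\label{eq:goal}
\int_0^\tau h_\sigma(t)\,dt\leq Ct_n,
\end{equation}
again allowing $C_\varepsilon$ in the first regime.

\begin{proof}[Upper bound in Theorem~\ref{thm:main} for $\varphi>2-2\alpha$]
Let $y\in A'$. By \eqref{eq:resistance}, $f(y)^2\leq2f(y')^2+C\cE(f)$ for every $y'\in A'$. Averaging over $y'$ and using \eqref{eq:form} and \eqref{eq:mass}, we get
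\[
f(y)^2\leq C\langle f,(1-nQ)f\rangle_\pi .
\]
So $\int_0^nK_t(y,y)\,dt\leq Cn$ by \eqref{eq:resolvent}. Take $\sigma$ uniform on $A'$. Then $\sum_y\sigma(y)^2/\pi(y)\leq C$ and $\tau\leq n$, so \eqref{eq:short} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:main} for $0\leq\varphi\leq2-2\alpha$]
Now $\varphi<1$, so $\de(v)^{1-\varphi}\geq1$ and the last factor of \eqref{eq:nash} is at most $Cn\langle f,(1-tQ)f\rangle_\pi$. Thus \eqref{eq:resolvent} and $w_s\leq n/\nu$ give, for every hub $s$,
\[
\int_0^1K_t(s,s)\,dt\leq\frac{Cn}{w_s},\qquad
K_t(s,s)\leq C+\frac{Cn}{w_st^{1/(2\alpha)}}\quad(t\geq1).
\]
Also $\pi(s)\geq cw_s^{1-\varphi}/n$. Let $\sigma$ be supported on $S$, and apply \eqref{eq:short} for $t\leq1$ and \eqref{eq:long} for $t\geq1$. Since $\int_1^\infty t^{-1/\alpha}\,dt<\infty$,
\begin{equation}\label{eq:hubs}
\int_0^\tau h_\sigma(t)\,dt\leq Cn^2\sum_{s\in S}\frac{\sigma(s)^2}{w_s^{2-\varphi}}
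+Cn^2\Bigl(\sum_{s\in S}\frac{\sigma(s)}{w_s}\Bigr)^2+C\tau .
\end{equation}

Suppose $\varphi<2-2\alpha$. For fixed $\delta\in(0,1)$, the number of vertices with weight at least $\delta n^{1/(2\alpha)}$ is Poisson with mean tending to $\delta^{-2\alpha}$. For small $\delta=\delta(\varepsilon)$, such a vertex $s$ exists with probability at least $1-\varepsilon$, and it is a hub because $\alpha<1$. Take $\sigma$ to be the point mass at $s$. As $\varphi\geq0$, the right side of \eqref{eq:hubs} is at most $Cn^2/w_s^{2-\varphi}+C\tau\leq C_\varepsilon t_n$.

Suppose $\varphi=2-2\alpha$. Take $\sigma(s)=w_s^{2\alpha}/W$, where $W:=\sum_{s\in S}w_s^{2\alpha}$, and put $U:=\sum_{s\in S}w_s^{2\alpha-1}$. By Lemma~\ref{lem:hubsums}, $W\geq cn\log n$ and $U^2\leq n\log n$ with high probability. The right side of \eqref{eq:hubs} is then
\[
\frac{Cn^2}W+\frac{Cn^2U^2}{W^2}+C\tau\leq\frac{Cn}{\log n}.\qedhere
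\]
\end{proof}

\subsection{Dyadic arcs}\label{sec:arcs}

Let $\ell_*\geq2$ be a constant, fixed below. Choose the integer $J$ with $\ell_0:=2^{-J}L\in[\ell_*,2\ell_*)$. Bisecting the circle repeatedly partitions it, for each $0\leq j\leq J$, into \emph{dyadic arcs of level $j$}, which have length $\ell_j:=2^j\ell_0$. A vertex lies \emph{over} an arc if its position belongs to that arc. For a dyadic arc $I$ of level $j$, put
\[
B(I):=\{v\text{ over }I:\ w_v^2\geq2\ell_j\}.
\]
In particular, $B(I)=S$ when $I$ is the whole circle.

By \eqref{eq:tail}, $|B(I)|$ is Poisson with mean at least $2c_0\ell_j^{1-\alpha}$, where $c_0:=\nu/(16\pi)$. Call $I$ \emph{full} if $|B(I)|\geq c_0\ell_j^{1-\alpha}$. The Chernoff bound gives
\begin{equation}\label{eq:full}
\p(I\text{ is not full})\leq\exp(-c_0\ell_j^{1-\alpha}/4).
\end{equation}
Fix $\ell_*$ so large that the right side, summed over $j\geq0$, is at most $1/4$.

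Call an arc $I$ of level $0$ \emph{good} if all dyadic arcs containing it, including itself, are full. For each good $I$ choose one vertex of $B(I)$. The chosen vertices are the \emph{anchors}, and they form the set $A$.

\begin{lemma}[Density of anchors]\label{lem:density}
With high probability, every dyadic arc $I$ of length $|I|\geq n^{1/3}$ has at least $|I|/(2\ell_0)$ anchors over it.
\end{lemma}

\begin{proof}
Let $j_1$ be the first level with $\ell_{j_1}\geq n^{1/4}$. There are $O(n)$ dyadic arcs, so by \eqref{eq:full} all those of level above $j_1$ are full with high probability.

For each arc of level $j_1$, consider the proportion of its level $0$ subarcs whose containing arcs of levels $0,\dots,j_1$ are all full. These proportions have mean at least $3/4$. They are independent, being determined by the vertices over disjoint arcs. A dyadic arc of length at least $n^{1/3}$ contains at least $n^{1/12}/2$ arcs of level $j_1$. By Hoeffding's inequality, the average of their proportions is below $1/2$ with probability at most $\exp(-n^{1/12}/16)$. A union bound finishes the proof.
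\end{proof}

\subsection{From an anchor to a hub}\label{sec:chain}

\begin{proof}[Proof of Theorem~\ref{thm:anchors}]
We argue deterministically on the events of Lemma~\ref{lem:density} and Theorem~\ref{thm:gap}. Applying the lemma to the whole circle gives $|A|\geq cn$. In particular the circle is full, so there is a hub.

Fix any hub $s$ and a level $0\leq k\leq J$. Let $I$ be the longest dyadic arc which contains the position of $s$ and has $|I|\leq w_s\sqrt{\ell_k}$. Because $w_s^2\geq2L\geq\ell_k$, this arc exists and has level at least $k$. Moreover,
\begin{equation}\label{eq:length}
|I|\geq\tfrac12\min\{L,w_s\sqrt{\ell_k}\}\geq n^{1/3},
\end{equation}
so at least $c|I|$ anchors lie over $I$.

Let $y$ be one of them, and let $I_j(y)$ be the arc of level $j$ containing its position. Consider the sets
\[
B_0:=\{y\},\qquad B_j:=B(I_j(y))\quad(1\leq j\leq k),\qquad B_{k+1}:=\{s\}.
\]
Since $y$ is an anchor, $|B_j|\geq c2^{(1-\alpha)j}$ for $0\leq j\leq k$. Any $v\in B_j$ and $v'\in B_{j+1}$ are equal or adjacent, by \eqref{eq:sufficient}. Indeed, $|v-v'|\leq2\ell_j\leq w_vw_{v'}$ if $j<k$, while $|v-s|\leq|I|\leq w_vw_s$ if $j=k$. In particular all these sets lie in $V$.

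Write $f_j$ for the average of $f$ on $B_j$, and for an arc $I'$ put
\[
\Gamma(I'):=\sum_{v\in V\text{ over }I'}\ \sum_{v'\sim v}(f(v)-f(v'))^2 .
\]
Jensen's inequality on $B_j\times B_{j+1}$ gives $(f_j-f_{j+1})^2\leq\Gamma(I_j(y))/(|B_j||B_{j+1}|)$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:chain}
(f(y)-f(s))^2\leq\Bigl(\sum_{j=0}^k\frac1{|B_{j+1}|}\Bigr)\sum_{j=0}^k\frac{\Gamma(I_j(y))}{|B_j|}
\leq C\sum_{j=0}^k2^{-(1-\alpha)j}\,\Gamma(I_j(y)).
\end{equation}

The three claims correspond to three choices of $k$.

If $k=0$, then $s$ is adjacent to every anchor over $I$ other than itself. Since $w_s\leq L$, \eqref{eq:length} gives $\de(s)\geq cw_s$.

If $k=J$, then $I$ is the whole circle, so $A\subseteq V$. As $\Gamma\leq2\cE(f)$, \eqref{eq:chain} gives $(f(y)-f(s))^2\leq C\cE(f)$ for every anchor $y$. This proves \eqref{eq:resistance}.

Finally, given $t\geq1$, let $k\leq J$ be the largest level with $2^{\alpha k}\leq t$. Either $k=J$ or $\ell_k\geq t^{1/\alpha}$, so $|I|\geq c\min\{n,w_st^{1/(2\alpha)}\}$. An arc of level $j$ has at most $2^j$ anchors over it, and the values of $\Gamma$ on the arcs of one level sum to $2\cE(f)$. Summing \eqref{eq:chain} over the anchors therefore gives
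\[
\sum_{y\in A\text{ over }I}(f(y)-f(s))^2\leq C\sum_{j=0}^k2^{\alpha j}\,\cE(f)\leq Ct\,\cE(f).
\]
Now sum $f(s)^2\leq2f(y)^2+2(f(y)-f(s))^2$ over the same anchors to obtain
\[
c|I|\,f(s)^2\leq2\sum_{y\in A}f(y)^2+Ct\,\cE(f),
\]
which proves \eqref{eq:nash}.
\end{proof}

\appendix

\section{Moments of degrees and weights}

Only upper bounds on the degree moments are needed. We obtain them by embedding the graph in a stationary graph on the line, similar to the half-plane model of \cite{FM18}. Recall that a sum $\sum_vg(w_v)$ over all vertices of $G_{\alpha,\nu}(n)$ has mean $n\,\e g(w)$ and variance $n\,\e[g(w)^2]$.

\begin{proposition}[Degree moments]\label{prop:moments}
For fixed $p<2\alpha$, with high probability $M_p\leq C_pn$ and $M_{2\alpha}\leq Cn\log n$. For fixed $2\alpha<p\leq2$, the sequence $M_p/n^{p/(2\alpha)}$ is tight.
\end{proposition}

\begin{proof}
Since $M_p$ is increasing in $p$, we may assume $p\geq0$. Send each vertex $v$ to
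\[
(x_v,\hat w_v):=\bigl(e^{R/2}|\theta_v|,\ F(w_v)^{-1/(2\alpha)}\bigr).
\]
Then $|x_v-x_{v'}|\leq|v-v'|$, and $\hat w_v\geq w_v$ by \eqref{eq:tail}. Also $\p(\hat w\geq z)=z^{-2\alpha}$ for $z\geq1$. The images thus form the part over $[0,L/2]$ of a Poisson process on $\mathbb R\times[1,\infty)$ with intensity $(2\alpha\nu/\pi)z^{-2\alpha-1}\,dx\,dz$, which does not depend on $n$.

Join two points $(x,z),(x',z')$ of this process when $|x-x'|\leq5zz'$. By \eqref{eq:necessary}, the resulting degrees satisfy $D_v\geq\de(v)$. As $2\alpha>1$, a point of weight $z$ has under the Palm law a Poisson degree $D$ with mean $\beta z$, for a finite constant $\beta$. Therefore
\[
\e\bigl[(D-2\beta z)_+^2\bigr]\leq2\,\e e^{D-2\beta z}=2e^{(e-3)\beta z}\leq2 .
\]
The Poisson process is ergodic under horizontal translations. Mecke's formula and the ergodic theorem thus give $\sum_v(D_v-2\beta\hat w_v)_+^2\leq Cn$ with high probability, where the sum is over the points above $[0,L/2]$. Since $\hat w_v\geq1$ and $0\leq p\leq2$, on this event
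\[
M_p\leq Cn+C\sum_v\hat w_v^p .
\]

If $p<2\alpha$, then $\e\hat w^p<\infty$ and the law of large numbers applies.

If $p=2\alpha$, put $b:=n\log n$. The probability that some $\hat w_v^{2\alpha}$ exceeds $b$ is at most $1/\log n$. The sum $\sum_v\min\{\hat w_v^{2\alpha},b\}$ has mean $n(1+\log b)$ and variance at most $2nb=o(b^2)$, so Chebyshev's inequality applies.

If $p>2\alpha$, put $b:=(n/\varepsilon)^{1/(2\alpha)}$. The probability that some $\hat w_v$ exceeds $b$ is at most $\varepsilon$. The sum of $\hat w_v^p$ over $\hat w_v\leq b$ has mean at most $C_pnb^{p-2\alpha}=C_{p,\varepsilon}n^{p/(2\alpha)}$, so Markov's inequality applies.
\end{proof}

The last lemma gives the two sums used at $\varphi=2-2\alpha$.

\begin{lemma}[Sums over hubs]\label{lem:hubsums}
With high probability,
\[
\sum_{s\in S}w_s^{2\alpha}\geq cn\log n,\qquad\sum_{s\in S}w_s^{2\alpha-1}\leq\sqrt{n\log n}.
\]
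\end{lemma}

\begin{proof}
By \eqref{eq:tail}, the sum $\sum_{s\in S}\min\{w_s^{2\alpha},n\}$ has variance at most $2n^2$ and mean at least
\[
n\int_{(2L)^\alpha}^nF\bigl(z^{1/(2\alpha)}\bigr)\,dz\sim(1-\alpha)\,n\log n .
\]
Chebyshev's inequality gives the first claim. Since $F(z)\leq z^{-2\alpha}$, the second sum has mean at most
\[
2\alpha n\int_{\sqrt{2L}}^\infty z^{-2}\,dz\leq C\sqrt n,
\]
and Markov's inequality gives the second claim.
\end{proof}

\end{document}
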